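# Exact Degrees of Freedom of Spatially Sparse MIMO Downlinks With Imprecise Angular Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what knowledge of the propagation directions is worth, in degrees of freedom (DoF), when several users are served over sparse multipath channels. Consider a single-hop block-fading network whose channel matrices are polynomial functions of states that have densities and are unknown to the transmitters. This class contains the finite-ray models on linear and planar grid arrays. We prove that changing the densities moves the capacity region by only $o(\log\rho)$ at signal-to-noise ratio (SNR) $\rho$, for every block length $T$, with or without channel state information (CSI) at the receivers. For the downlink without prior CSI in which user $i$ resolves $K_i$ paths, the DoF region is
$$\sum_i \frac{d_i}{d^\star(K_i)}\le1,\qquad d^\star(1)=1-\frac1T,\qquad d^\star(K)=K\Big(1-\frac3{2T}\Big)\quad(K\ge2),$$
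even if the users occupy disjoint angular sectors. If instead the departure angles at an $N$-element uniform linear array (ULA) are known to within $\rho^{-\beta/2}$, two coherent $K$-path users have sum DoF exactly
$$K+\sum_{j=1}^K\min\Big\{1,\ \beta\Big\lfloor\frac{N-j}{K}\Big\rfloor\Big\},$$
and $M$ users attain full multiplexing if and only if $N\ge K+(M-1)K\lceil1/\beta\rceil$. The converses hold for all codes. They rest on a maximum principle for entropy, which we deduce from OpenAI's recent Kakeya maximal estimate in all dimensions.

## I. Introduction

### A. Background and Related Works

Xiong, Zhao, Liu, Jin, and Zhang [1] showed that a single $K$-path link without prior CSI has $d^\star(K)$ DoF. Large arrays, however, are deployed to serve many users at once, and sparsity is attractive because it suggests that users can be separated by their directions alone. Joint spatial division and multiplexing [2], beam division multiple access [3], and transmit correlation diversity [4] build on this idea. Their gains are established for growing arrays or for exactly rank-deficient covariance matrices.

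On a fixed array, the steering vectors of any angular interval span the whole space, so no beam can avoid a sector. This leaves two questions. Can some other code turn angular separation into a pre-log gain? If not, how fast must the angular uncertainty decay with the SNR?

The available converses do not answer them. Bounds such as those in [5] use statistical symmetry between the receivers, which disjoint sectors destroy. Davoodi and Jafar [7] removed the symmetry with aligned image sets and proved the collapse of DoF conjectured by Lapidoth, Shamai, and Wigger [6]. They later found the two-user MIMO region with partial CSI [8]. Their method assumes CSI at the receivers and bounded joint densities of the channel coefficients across antennas and time. Sparse channel laws are typically singular across antennas, and block fading with $T\ge2$ is singular across time. Such singularities can matter: finitely supported laws permit interference alignment [10], and longer coherence can increase the DoF of a network [9].

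The obstacle is geometric. With two transmit antennas and one path, a Cayley transform turns each transmitted block into a line in $\mathbb R^{2T+1}$, and each departure angle selects one slice of this family of lines. Comparing the sizes of different slices is the Kakeya problem. Wang and Zahl solved it in $\mathbb R^3$ [11], and a recent manuscript of OpenAI gives the Kakeya maximal estimate in every dimension [12].

Nadjimzadah [14] showed how to lift polynomial curves to lines. He and Jian [13] combined this lifting with [12] to study curved Kakeya sets. Lou [15] used it over the $p$-adic numbers to show that almost every polynomial evaluation has maximal dimension and covering number. Our Proposition 2 is a real, entropic counterpart of Lou's result. Entropy formulations of Kakeya-type problems are discussed by Green and Ruzsa [16].

### B. Contributions of this Paper

1. We prove that the DoF region of a single-hop network with polynomial fading does not depend on the state densities or on their supports. The main step is a maximum principle for entropy that remains valid when the receiver does not know the state.
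2. We determine the DoF region of the sparse downlink without prior CSI, for any number of users and unequal numbers of paths. On grid arrays, the theorem of [1] is the one-user case.
3. We prove a sharp Remez-type inequality for entropy. It gives the exact two-user tradeoff among angular accuracy, array size, and DoF.
4. We find the exact array size needed for full multiplexing of $M$ users. We also show that retaining any fixed fraction of this gain requires an array of order $MK/\beta$.

Section II states the model and the results. Sections III and IV treat achievability and the converses. Section V discusses extensions and limitations, and Section VI concludes.

### Notations

Logarithms are natural, $\mathrm j=\sqrt{-1}$, and $x^+=\max\{x,0\}$. Complex vectors and matrices are identified with real vectors. Besides the usual $H$, $h$, and $I$, we use the quantized entropy
$$H_{\rm q}(z)=H(\lfloor z\rfloor),$$
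where the floor acts on each coordinate. A random vector is *tempered* if $\mathbb E\|z\|\le\rho^A$ for a fixed $A$. A random polynomial is tempered if its degree is bounded and its coefficient vector is tempered. All $O(\cdot)$ and $o(\cdot)$ terms in $\rho$ are uniform over the codes and tempered laws under consideration. They may depend on dimensions, degrees, $A$, and fixed densities.

## II. Channel Model and the Main Results

Let $\mathbf X\in\mathbb C^{N\times T}$ collect the signals of all transmit antennas in one block. Receiver $i\in\{1,\dots,M\}$ observes
$$\mathbf Y_i=\sqrt\rho\,\mathbf H_i(s_i)\mathbf X+\mathbf N_i, \tag{1}$$
where $\mathbf N_i$ has i.i.d. $\mathcal{CN}(0,1)$ entries. States and noises are i.i.d. across blocks, independent of each other, and independent of the messages. The transmitters know the state laws but not the realizations, and there is no feedback. A receiver is *coherent* if it is told its own state and *noncoherent* otherwise.

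There are finitely many independent uniform messages, each known to some transmitters and demanded by some receivers. Over $B$ blocks, every codeword of every transmitter has energy at most $BT$. The capacity region $\mathcal C(\rho)$ is measured in nats per channel use. The DoF region is the set of limit points of $R(\rho)/\log\rho$ with $R(\rho)\in\mathcal C(\rho)$. A *downlink* has one transmitter and one private message per receiver.

**Assumption 1 (Polynomial fading).**

- (P1) Each entry of $\mathbf H_i(s)$ is a polynomial in the real vector $s$.
- (P2) The state $s_i$ has a density that does not depend on $\rho$, and $\mathbb E\|\mathbf H_i(s_i)\|_F^2<\infty$.

The matrix $\mathbf H_i(s_i)$ itself need not have a density.

**Lemma 1 (Finite-ray channels are polynomial).** Let $\mathbf H=\sum_{k=1}^K\alpha_k\mathbf A(\theta_k)$, where the entries of $\mathbf A$ are trigonometric polynomials in a real vector $\theta$. There is a polynomial map, depending only on $\mathbf A$ and $K$, that represents $\mathbf H$ as in Assumption 1 whenever the gains and phases have a joint density and $\mathbb E|\alpha_k|^2<\infty$.

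*Proof:* Put $t_{k,l}=\tan(\theta_{k,l}/2)$, so that $e^{\mathrm j\theta_{k,l}}=(1+\mathrm jt_{k,l})/(1-\mathrm jt_{k,l})$. For a large integer $D$, the matrix $\mathbf A(\theta_k)\prod_l(1+t_{k,l}^2)^D$ is polynomial in $t_k$. Take as the state all the $t_k$ and all the rescaled gains $\alpha_k\prod_l(1+t_{k,l}^2)^{-D}$. This change of variables is a local diffeomorphism off a null set, so the new state has a density. ∎

The first downlink model gives each user a link of the type studied in [1]. A linear array with element positions $y_n$, in wavelengths, has a unit-norm steering vector $\mathbf a(u)$ proportional to $(e^{\mathrm j2\pi y_nu})_n$.

**Assumption 2 (Fixed sectors, no prior CSI).** The receivers are noncoherent, and
$$\mathbf H_i=\sum_{k=1}^{K_i}\alpha_{i,k}\,\mathbf a_{r,i}(u_{r,i,k})\,\mathbf a_t(u_{t,i,k})^H .$$

- (U1) Each array has distinct element positions. The transmit positions are integer multiples of a common spacing.
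- (U2) All gains and directions are independent, and $\alpha_{i,k}\sim\mathcal{CN}(0,\sigma_i^2)$ with $\sigma_i>0$. The departure and arrival directions of user $i$ have continuous positive densities on compact intervals $\mathcal U_{t,i},\mathcal U_{r,i}\subseteq[-1,1]$.
- (U3) Receiver $i$ has at least $K_i+1$ antennas, and $N,T\ge\max\{K_i,2\}$.

The second model lets the sectors shrink with the SNR. If $x_0,\dots,x_{N-1}$ are the rows of $\mathbf X$, a ULA radiates $x(e^{\mathrm j\theta})$ at spatial frequency $\theta$, where $x(z)=\sum_nx_nz^n$.

**Assumption 3 (Angular accuracy $\beta$).** Let $0<\beta\le1$, $N\ge K$, and $T\ge1$. The receivers are coherent, and
$$\mathbf Y_i=\sqrt\rho\,\mathbf G_i\big[x(e^{\mathrm j\theta_{i,k}})\big]_{k=1}^K+\mathbf N_i,\qquad \theta_{i,k}=\hat\theta_{i,k}+\rho^{-\beta/2}e_{i,k}.$$

- (S1) The $MK$ centers $\hat\theta_{i,k}$ are fixed, known to the transmitter, and distinct modulo $2\pi$.
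- (S2) The errors $e_{i,k}$ are independent and have fixed bounded densities on $[-1,1]$.
- (S3) The matrices $\mathbf G_i$, which collect the receive steering vectors and gains, have a fixed law and are independent of the errors. Each has rank $K$ almost surely and a finite second moment.

### A. Main Results and Interpretation

The converse parts of the following theorems use the Kakeya estimate of [12], stated as (5) below.

**Theorem 1 (The DoF region does not depend on the priors).** Consider two networks under Assumption 1 that differ only in their state densities. There is $\Delta(\rho)=o(\log\rho)$ such that, whenever $(R_j)_j$ is achievable in one network, $((R_j-\Delta(\rho))^+)_j$ is achievable in the other. Each receiver may be coherent or noncoherent.

*Proof:* See Appendix E-A. ∎

**Corollary 1 (Collapse of the downlink).** Under Assumption 1, suppose that all users of a downlink share the same polynomial map and are all coherent or all noncoherent. Then the sum capacity exceeds the capacity of any one user by at most $o(\log\rho)$.

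*Proof:* By Theorem 1, we may give every user the state density of the chosen user. That user can then run every decoder on its own observation. ∎

**Theorem 2 (DoF region without prior CSI).** Under Assumption 2, the DoF region is
$$\Big\{d\in\mathbb R_+^M:\ \sum_{i=1}^M\frac{d_i}{d^\star(K_i)}\le1\Big\}.$$

*Proof:* See Appendix E-B. ∎

Time sharing is therefore optimal, however narrow and well separated the fixed sectors are. To state the results for shrinking sectors, define for $1\le k\le L\le N$
$$\gamma(k,L)=\sum_{j=1}^k\min\Big\{1,\ \beta\Big\lfloor\frac{N-j}L\Big\rfloor\Big\}. \tag{2}$$

**Theorem 3 (Exact value of angular accuracy).** Under Assumption 3 with $M=2$, the DoF region is
$$0\le d_1,d_2\le K,\qquad d_1+d_2\le K+\gamma(K,K). \tag{3}$$

**Theorem 4 (Array size needed for multiplexing).** Under Assumption 3 with $M\ge2$, the maximal sum DoF $d_\Sigma$ equals $MK$ if and only if
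$$N\ge K+(M-1)K\lceil1/\beta\rceil. \tag{4}$$
Moreover, $d_\Sigma\le K+2\sqrt{\beta MKN}$ for every $N\ge K$.

*Proof of Theorems 3 and 4:* See Appendix E-C. ∎

When the estimation error has a density on the whole matrix space, two $K$-antenna users have sum DoF $K+\beta\min\{K,N-K\}$ [8], so antennas beyond $2K$ add nothing. For angular errors, the sum DoF is $K+\beta(N-K)$ until a term of (2) saturates. Additional antennas can thus replace accuracy completely. Theorem 4 shows that their cost cannot be avoided: if $d_\Sigma\ge\eta MK$ and $M\ge2/\eta$, then $N\ge\eta^2MK/(16\beta)$.

## III. Achievability via High-Order Nulls

Theorem 2 is achieved by time sharing among the single-user schemes of [1, Theorem 1]. Under Assumption 3, a zero of order $m$ at a center attenuates the corresponding path in amplitude by $O(\rho^{-\beta m/2})$. Such derivative nulls are classical in robust beamforming [17]. We combine them with rate splitting, as used for partial CSI in [18].

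**Proposition 1 (Achievable DoF).** Under Assumption 3, the region (3) is achievable for $M=2$. For any $M$, condition (4) allows every user to achieve $K$ DoF.

*Proof:* See Appendix A. ∎

## IV. Converse via an Entropy Maximum Principle

### A. Proof Architecture

A multiuser gain requires signals that have large entropy at one receiver and small entropy at another. We view the noiseless output as a random polynomial $F$ in the channel state, with coefficients determined by the input. We first show that $H_{\rm q}(F(s))$ is nearly maximal at most states $s$. An interpolation argument extends this to unknown states, and the chain rule extends it to codes. Finally, for shrinking sectors, we identify the exact degrees that govern how fast the entropy can fall near the centers.

### B. From the Kakeya Estimate to Entropy

**Lemma 2 (Properties of the quantized entropy).** In fixed dimensions, the following hold.

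- (a) $H_{\rm q}(z)\le\sum_l\log(1+\mathbb E|z_l|)+O(1)$.
- (b) $H_{\rm q}(z+z')\le H_{\rm q}(z)+H_{\rm q}(z')+O(1)$. For a deterministic matrix $G$, $H_{\rm q}(Gz)\le H_{\rm q}(z)+O(\log(2+\|G\|))$.
- (c) $h(z+n)=H_{\rm q}(z)+O(1)$ for independent white Gaussian noise $n$ of fixed variance.
- (d) If $z,z'$ are tempered and their laws have total variation distance $\tau$, then $|H_{\rm q}(z)-H_{\rm q}(z')|=O(1+\tau\log\rho)$.

*Proof:* See Appendix B-A. ∎

For $f:\mathbb R^{n+1}\to\mathbb R$, let $\mathcal K_\delta f(\omega)$ be the supremum of the averages of $|f|$ over tubes of length one and radius $\delta$ parallel to $\omega$. We use [12, Corollary 9.1] in the form recorded in [13, (4.1)]. For every $n\ge1$ and $0<\delta\le1$,
$$\int_{\mathbb S^n}(\mathcal K_\delta f)^{n+1}\,d\omega\le C_n\,[\log(2/\delta)]^{2n}\int_{\mathbb R^{n+1}}|f|^{n+1}. \tag{5}$$
This estimate enters only through the next lemma, for which a loss of $\delta^{-o(1)}$ would suffice.

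**Lemma 3 (Random lines).** For tempered random vectors $a,b\in\mathbb R^n$ with any joint law, and a fixed compact interval $\mathcal I$,
$$\int_{\mathcal I}\big(H_{\rm q}(b)-H_{\rm q}(a+tb)\big)^+dt=o(\log\rho).$$

*Proof:* See Appendix B-B. ∎

**Lemma 4 (Random polynomial curves).** For a tempered random polynomial $P(t)=\sum_{l=0}^mc_lt^l$ with values in $\mathbb R^n$ and $m\ge1$,
$$\int_{\mathcal I}\big(H_{\rm q}(c_m)-H_{\rm q}(P(t))\big)^+dt=o(\log\rho).$$

*Proof:* We use the lifting of [14]. Let $\Lambda=\lceil\rho^A\rceil$. Take $w_1,\dots,w_{m-1}$ uniform on $\{1,\dots,\Lambda\}^n$, independent of each other and of $P$. Put $w_0=0$, $w_m=c_m$, and
$$z_l(t)=c_{l-1}-w_{l-1}+tw_l,\qquad l=1,\dots,m.$$
The random line $z=(z_1,\dots,z_m)$ has a slope of quantized entropy $H_{\rm q}(c_m)+(m-1)n\log\Lambda$. Also, $\sum_lt^{l-1}z_l(t)=P(t)$, so $z(t)$ is a bounded linear function of $(P(t),z_2(t),\dots,z_m(t))$. Lemma 2(a),(b) gives
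$$H_{\rm q}(z(t))\le H_{\rm q}(P(t))+(m-1)n\log\Lambda+O(1).$$
Now apply Lemma 3 to $z$. ∎

### C. The Maximum Principle

Let $F:\mathbb R^p\to\mathbb R^n$ be a tempered random polynomial, and let $\mathcal B\subset\mathbb R^p$ be a fixed closed ball.

**Proposition 2 (Known state).** Uniformly over $s_0\in\mathcal B$,
$$\int_{\mathcal B}\big(H_{\rm q}(F(s_0))-H_{\rm q}(F(s))\big)^+ds=o(\log\rho). \tag{6}$$
Consequently, if a random $s\in\mathcal B$ is independent of $F$ and has a fixed density, or a density bounded uniformly in $\rho$, then
$$H_{\rm q}(F(s_0))\le H_{\rm q}(F(s)\mid s)+o(\log\rho). \tag{7}$$

*Proof:* See Appendix B-C. ∎

**Proposition 3 (Unknown state).** Let $s\in\mathcal B$ have a fixed density and be independent of $F$. Let $s'\in\mathcal B$ be any random vector, which may depend on $F$. Then
$$H_{\rm q}(F(s'))\le H_{\rm q}(F(s))+o(\log\rho).$$

*Proof:* See Appendix B-D. ∎

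Thus a state chosen with full knowledge of the input cannot create more output entropy, to first order, than an independent state confined to a small ball.

### D. Comparison of Channels

**Proposition 4 (Comparison of two priors).** Let $\mathbf Y,\mathbf Y'$ be outputs of (1) with the same polynomial map and with states $s,s'$ satisfying (P2). For all inputs with $\mathbb E\|\mathbf X\|_F^2\le\log\rho$,
$$|h(\mathbf Y)-h(\mathbf Y')|=o(\log\rho),\qquad |h(\mathbf Y\mid s)-h(\mathbf Y'\mid s')|=o(\log\rho).$$

*Proof:* See Appendix C-A. ∎

**Lemma 5 (From one block to a code).** Consider two channels of the form (1) whose matrices have second moments bounded uniformly in $\rho$. Suppose that $h(\mathbf Y')-h(\mathbf Y)\le\Gamma$ whenever $\mathbb E\|\mathbf X\|_F^2\le\log\rho$, where $\Gamma\ge0$. Then, for every code and every collection $V$ of its messages,
$$h(\mathbf Y'^B\mid V)-h(\mathbf Y^B\mid V)\le B\,(\Gamma+O(1)).$$
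The same implication holds when all entropies are conditioned on the states.

*Proof:* See Appendix C-B. ∎

Theorem 2 needs one further estimate, because single-path and multipath users favor inputs of different ranks.

**Lemma 6 (One path against two).** Let $N,T\ge2$, and let the transmit positions be distinct multiples of $1/2$. Put $z_k=\sqrt\rho\,\alpha_k\mathbf a_t(u_k)^H\mathbf X+n_k$, with independent $\alpha_k\sim\mathcal{CN}(0,1)$, $u_k$ uniform on $[-1,1]$, and white noise $n_k$ of unit variance. If $\mathbb E\|\mathbf X\|_F^2\le T$, then
$$(2T-4)I(\mathbf X;z_1)+I(\mathbf X;z_1,z_2)\le(2T-3)(T-1)\log\rho+o(\log\rho).$$

*Proof:* See Appendix C-C. ∎

### E. A Sharp Remez-Type Inequality

The classical Remez inequality bounds a polynomial by its size on a short interval, at a cost determined by its degree. To obtain the sharp cost for entropy, we move all $L$ observation angles together, as the roots of a pencil $Q_0-vQ_1$. The observation then splits into components of low degree in $v$. The next lemma is an elementary form of the standard splitting of a line bundle pushed forward by a rational map. Let $\mathcal P_n$ be the space of real polynomials of degree less than $n$.

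**Lemma 7 (A basis adapted to a pencil).** Let $Q_0,Q_1$ be coprime real polynomials of degree $L\le N$, and put $m_j=\lfloor(N-j)/L\rfloor$. There are $g_j\in\mathcal P_{N-m_jL}$ such that
$$\{g_jQ_0^{\,l}Q_1^{\,m_j-l}:\ 1\le j\le L,\ 0\le l\le m_j\}$$
is a basis of $\mathcal P_N$.

*Proof:* See Appendix D-A. ∎

**Proposition 5 (Remez inequality for entropy).** Under Assumption 3, let $\theta$ list the spatial frequencies of $L\le N$ paths, and let $\theta'$ list those of $k\le L$ other paths. Write $x(\theta)=(x(e^{\mathrm j\theta_l}))_l$. For all inputs with $\mathbb E\|\mathbf X\|_F^2\le\log\rho$,
$$H_{\rm q}\big(\sqrt\rho\,x(\theta')\mid\theta'\big)\le H_{\rm q}\big(\sqrt\rho\,x(\theta)\mid\theta\big)+T\gamma(k,L)\log\rho+o(\log\rho).$$

*Proof:* See Appendix D-B. ∎

## V. Discussions

### A. Other Array Structures

By Lemma 1, Theorem 1 and Corollary 1 cover nested, coprime, and planar grid arrays, with any number of receive antennas. They also cover off-grid delays and Doppler shifts that act as phase ramps on a time-frequency grid, after the block is written as one vector. The value of angular accuracy, in contrast, depends on the array geometry.

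**Proposition 6 (Planar arrays).** Consider Assumption 3 with $M=2$, $K=1$, and an $N_1\times N_2$ uniform planar array with $N_1,N_2\ge2$. Suppose that each path has two spatial frequencies with independent errors as in (S2), and that the two centers differ in both coordinates. Then the sum DoF is $1+\min\{1,\beta(N_1+N_2-2)\}$.

*Proof:* See Appendix E-D. ∎

### B. Sensing-Assisted Transmission

If the directions are supplied by a sensing subsystem, $\beta$ is the decay exponent of its mean-squared error. Theorems 3 and 4 then convert sensing accuracy into communication DoF.

Their converses remain valid for noncoherent receivers. Withholding the state from a receiver with $N_r$ antennas lowers each mutual information in Appendix A by at most $I(s_i;\mathbf Y_i\mid\mathbf X)\le NN_r\log\rho+O(1)$ per block. Hence (3) also gives the noncoherent region to within $O(1/T)$.

### C. Limitations

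The densities in (P2) cannot be dropped, since exactly known angles permit zero forcing. Our proofs do not cover transmit positions with irrational ratios, which [1] allows for a single link. The exact sum DoF for three or more users below the threshold (4) also remains open.

## VI. Conclusion

For polynomial fading models, the DoF region is determined by the model and not by the prior on its parameters. In particular, fixed angular sectors give no multiplexing gain in the sparse downlink. A gain appears once the angular error decays polynomially with the SNR. High-order nulls with rate splitting are then optimal for two users, and high-order nulls reach full multiplexing with the fewest possible antennas for any number of users.

## Appendix A: Achievability

*Proof of Proposition 1.* Let $M=2$, and write $N=qK+\nu$ with $0\le\nu<K$. Then $m_j=\lfloor(N-j)/K\rfloor$ equals $q$ for $j\le\nu$ and $q-1$ otherwise. Put $\gamma_j=\min\{1,\beta m_j\}$, $\gamma=\sum_j\gamma_j$, and $Q(z)=\prod_k(z-e^{\mathrm j\hat\theta_{2,k}})$.

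The polynomials $\phi_j=z^{j-1}Q^q$, $j\le\nu$, have linearly independent value vectors at the $K$ centers of user 1. The products of $Q^{q-1}$ with polynomials of degree less than $K$ take arbitrary values at those centers. We can therefore choose $\phi_{\nu+1},\dots,\phi_K$ among these products so that $[\phi_j(e^{\mathrm j\hat\theta_{1,k}})]_{k,j}$ is invertible. Each $\phi_j$ has degree less than $N$ and is divisible by $Q^{m_j}$. Define $\phi'_j$ by exchanging the users.

In each channel use, send the polynomial
$$x=c\Big[x_{\rm c}+\sum_{j=1}^K\rho^{(\gamma_j-1)/2}\big(\xi_j\phi_j+\xi'_j\phi'_j\big)\Big].$$
Here the $N$ coefficients of $x_{\rm c}$ and all $\xi_j,\xi'_j$ are i.i.d. $\mathcal{CN}(0,1)$, and the constant $c$ enforces the power constraint. The polynomial $x_{\rm c}$ carries a common message, while $\xi$ and $\xi'$ carry private messages.

Fix $\mathbf G_1$ of rank $K$ and fix the errors. The private signal of user 2 reaches user 1 with bounded power, since $\rho^{\gamma_j}\rho^{-\beta m_j}\le1$. The log-determinant of the covariance of this interference plus noise is thus $O(1)$. It becomes $\gamma\log\rho+O(1)$ when the private signal of user 1 is added, and $K\log\rho+O(1)$ when the common signal is added as well.

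The successive-decoding rates are the expectations of the nonnegative differences of these quantities. By Fatou's lemma and symmetry, both users can decode $K-\gamma$ common DoF and then $\gamma$ private DoF each. Assigning the common message to either user gives $(K,\gamma)$ and $(\gamma,K)$, and time sharing gives (3).

Under (4), let $Q_i$ be the monic polynomial whose roots are the $(M-1)K$ centers $e^{\mathrm j\hat\theta}$ of the users other than $i$. Send to user $i$ the product of $Q_i^{\lceil1/\beta\rceil}$ and a Gaussian polynomial of degree less than $K$. Its degree is less than $N$. All interference has bounded power and the desired signal has rank $K$, so the same argument gives $K$ DoF per user. ∎

## Appendix B: The Maximum Principle

### A. Proof of Lemma 2

Part (a) is the maximum-entropy bound for integers under a first-moment constraint. For (b), the unit cells of $z$ and $z'$ leave $O(1)$ possible cells for $z+z'$, and the cell of $z$ leaves polynomially many in $2+\|G\|$ for $Gz$.

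For (c), expand $I(\lfloor z\rfloor;z+n)$ in two ways. The term $h(z+n\mid\lfloor z\rfloor)$ is bounded below by $h(n)$ and above by a constant. The term $H(\lfloor z\rfloor\mid z+n)$ is at most $H(\lfloor z\rfloor-\lfloor z+n\rfloor)=O(1)$.

For (d), couple the vectors so that $E=\{z\ne z'\}$ has probability $\tau$. Then $H_{\rm q}(z)\le H_{\rm q}(z')+\log2+\tau H_{\rm q}(z\mid E)$. Apply (a) with $\mathbb E[\|z\|\mid E]\le\rho^A/\tau$, and then exchange $z$ and $z'$. ∎

### B. Proof of Lemma 3

Put $\Lambda=\rho^{A+1}$. Replace $(a,b)$ by zero when its norm exceeds $\Lambda$. This event has probability at most $1/\rho$, so by Lemma 2(d) all the entropies change by $O(1)$. Fix $\eta>0$.

*Counting slopes.* Let $(E_t)_{t\in\mathcal I}$ be a measurable family of subsets of $\mathbb Z^n$, each with at most $J$ points. Call $\kappa\in\mathbb Z^n$ *rich* if there are $a_0,b_0$ with $\lfloor b_0\rfloor=\kappa$, $\|b_0\|\le\Lambda$, and
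$$|\{t\in\mathcal I:\lfloor a_0+tb_0\rfloor\in E_t\}|\ge\eta.$$
We claim that
$$\#\{\text{rich }\kappa\}\le C_\eta(\log\Lambda)^{2n}J. \tag{8}$$

Put $\delta=1/\Lambda$ and $\Omega=\{(y,t):t\in\mathcal I,\ \operatorname{dist}(y,\delta E_t)\le C_0\delta\}$. Then $|\Omega|=O(J\delta^n)$. Let $\kappa$ be rich and let $v\in\delta(\kappa+[0,1)^n)$. The line $t\mapsto(\delta a_0+tv,t)$ has bounded slope and stays within $O(\delta)$ of $(\delta(a_0+tb_0),t)$ on $\mathcal I$.

For a large constant $C_0$, the set $\Omega$ therefore contains a part of the $\delta$-neighborhood of this line of volume at least $c\eta\delta^n$. That part is covered by $O(1)$ unit tubes, so $\mathcal K_\delta\mathbf 1_\Omega\ge c'\eta$ in the direction of $(v,1)$. Distinct rich cells give disjoint sets of directions, each of measure at least $c''\delta^n$. Applying (5) to $\mathbf 1_\Omega$ proves (8).

*Passing to entropy.* Let $\mu$ and $\mu_t$ be the mass functions of $\lfloor b\rfloor$ and $\lfloor a+tb\rfloor$. Put
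$$\imath=-\log\mu(\lfloor b\rfloor),\qquad \imath_t=-\log\mu_t(\lfloor a+tb\rfloor),\qquad k^*=\lfloor\imath-\eta\log\Lambda\rfloor.$$
The integral in the lemma is at most $\mathbb E\int_{\mathcal I}(\imath-\imath_t)^+dt$. Since $\mu$ has $O(\Lambda^n)$ atoms, the event $\imath>(n+1)\log\Lambda$ contributes $o(1)$. If $k^*<0$, then $\imath<\eta\log\Lambda$.

For each integer $0\le k\le(n+1)\log\Lambda$, apply (8) to $E^k_t=\{z:\mu_t(z)\ge e^{-k}\}$ with $J=e^k$. A slope cell with $k^*=k$ has mass at most $e^{-k}\Lambda^{-\eta}$. After summing over $k$, the probability that $k^*$ lies in this range and $\lfloor b\rfloor$ is rich for $E^{k^*}$ is $O_\eta((\log\Lambda)^{2n+1}\Lambda^{-\eta})$. This event also contributes $o(1)$.

In the remaining case, $\imath_t>k^*$ for all $t$ outside a set of measure less than $\eta$. Altogether,
$$\mathbb E\int_{\mathcal I}(\imath-\imath_t)^+dt\le|\mathcal I|(\eta\log\Lambda+1)+\eta(n+1)\log\Lambda+o(1).$$
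Divide by $\log\rho$, let $\rho\to\infty$, and then let $\eta\to0$. ∎

### C. Proof of Proposition 2

Let $m\ge1$ bound the degree of $F$, and fix a small $\eta>0$. For a unit vector $\omega$, the polynomial $P(t)=t^mF(s_0+\omega/t)$ is tempered, and its coefficient of $t^m$ is $F(s_0)$. On the interval $1/\operatorname{diam}\mathcal B\le t\le1/\eta$, Lemma 2(b) gives
$$H_{\rm q}(P(t))=H_{\rm q}(F(s_0+\omega/t))+O_\eta(1).$$
Apply Lemma 4, which is uniform in $\omega$ and $s_0$, and integrate in polar coordinates around $s_0$. The part of (6) with $\|s-s_0\|\ge\eta$ is $o(\log\rho)$. The rest is $O(\eta\log\rho)$, because the integrand is $O(\log\rho)$ by Lemma 2(a). Letting $\eta\to0$ proves (6).

For bounded densities, (7) follows at once. A fixed density is the sum of a bounded function and a function of arbitrarily small integral. Since the integrand is $O(\log\rho)$, (7) holds for it too. ∎

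### D. Proof of Proposition 3

We may take $s$ independent of $(F,s')$, as this changes neither side. Consider the tempered random curve
$$P(t)=F\big((1-t)s+ts'\big),$$
whose randomness now includes both states. Fix $0<\eta<1$. By (6) in one variable, with $s_0=1$, there is a deterministic $t\in[0,\eta]$ such that
$$H_{\rm q}(F(s'))=H_{\rm q}(P(1))\le H_{\rm q}(P(t))+o(\log\rho).$$

Translations and dilations act continuously on $L^1$, and $s'$ is bounded. Given $(F,s')$, the law of $(1-t)s+ts'$ is therefore within total variation $\tau(\eta)$ of the law of $s$, where $\tau(\eta)\to0$ as $\eta\to0$. The same bound holds for the laws of $P(t)$ and $F(s)$. By Lemma 2(d),
$$H_{\rm q}(P(t))\le H_{\rm q}(F(s))+O(1+\tau(\eta)\log\rho).$$
Let $\rho\to\infty$ and then $\eta\to0$. ∎

## Appendix C: Comparison of Channels

### A. Proof of Proposition 4

Put $F(s)=\sqrt\rho\,\mathbf H(s)\mathbf X$. By Lemma 2(c), it suffices to compare the quantized entropies of $F(s)$ and $F(s')$. Fix $0<\tau<1/2$, and condition both states on a ball that has probability at least $1-\tau$ under each law.

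By Lemma 2(d), this changes the unconditional entropies by $O(1+\tau\log\rho)$. The conditional entropies change by the same order, since at every deterministic state Lemma 2(a) gives
$$0\le H_{\rm q}(F(s))\le C\log\rho+C\log(1+\|\mathbf H(s)\|_F).$$
The constants here do not depend on $\tau$. On the ball, apply Proposition 3 to the unconditional entropies. For the conditional ones, average (7) over $s_0$ distributed as $s'$. Exchange the roles of the two states, and finally let $\tau\to0$. ∎

### B. Proof of Lemma 5

We use the telescoping argument behind the Csiszár–Körner identity [19]. Drive both channels by the same codeword, with independent states and noises. Replacing the outputs one block at a time gives
$$h(\mathbf Y'^B\mid V)-h(\mathbf Y^B\mid V)=\sum_{b=1}^B\big[h(\mathbf Y'_b\mid V_b)-h(\mathbf Y_b\mid V_b)\big],$$
where $V_b=(V,\mathbf Y_1,\dots,\mathbf Y_{b-1},\mathbf Y'_{b+1},\dots,\mathbf Y'_B)$ and subscripts denote blocks. The pair $(V_b,\mathbf X_b)$ is independent of the states and noises of block $b$.

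Put $P_b=\mathbb E[\|\mathbf X_b\|_F^2\mid V_b]$. Where $P_b\le\log\rho$, the hypothesis bounds the conditional difference by $\Gamma$. Where $P_b>\log\rho$, the Gaussian maximum-entropy bound shows that it is at most $C(\log\rho+\log P_b)\le2CP_b$. Since $\sum_b\mathbb EP_b=O(B)$, the claim follows. For the conditioned version, add the states of all other blocks to $V_b$. ∎

### C. Proof of Lemma 6

Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $\mathbf X$, and put $\ell_j=\log(1+\rho\sigma_j^2)$. Then $\mathbb E\ell_2\le\mathbb E\ell_1\le\log(1+\rho T)$.

*Conditional entropy.* Proposition 7 of [1] states that, uniformly over deterministic inputs with $\sigma_1=1$ and for all large SNRs $\rho'$,
$$h(z_1)\ge\log\rho'+\tfrac12\log(1+\rho'\sigma_2^2)-O(\sqrt{\log\rho'}).$$
Apply it to $\mathbf X/\sigma_1$ with $\rho'=\rho\sigma_1^2$. When $\rho'$ is bounded, use the noise entropy instead. Averaging gives
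$$h(z_k\mid\mathbf X)\ge\mathbb E\ell_1+\tfrac12\mathbb E\ell_2-o(\log\rho). \tag{9}$$

*Output entropies.* If $y\in\mathbb C^n$ and $\lambda=\mathbb E\log(1+\|y\|^2)$, then
$$h(y)\le n\lambda+\log(1+\lambda)+O(1). \tag{10}$$
Indeed, $J=\lfloor\log(1+\|y\|^2)\rfloor$ has entropy at most $1+\log(1+\lambda)$, and given $J$ the vector lies in a ball of volume $O(e^{nJ})$. Jensen's inequality gives $\mathbb E\log(1+\|z_k\|^2)\le\mathbb E\ell_1+O(1)$, so
$$h(z_1)\le T\,\mathbb E\ell_1+o(\log\rho). \tag{11}$$

Let $\mathbf u,\mathbf v$ be leading left and right singular vectors of $\mathbf X$. Write $z_k=\sqrt\rho\,\sigma_1\xi_k\mathbf v^H+w_k$, where $\xi_k=\alpha_k\mathbf a_t(u_k)^H\mathbf u$ and $\mathbb E[\|w_k\|^2\mid\mathbf X]\le Te^{\ell_2}$. The component $z_\perp$ of $z_2$ orthogonal to $z_1$ has norm at most $\|w_2-(\xi_2/\xi_1)w_1\|$. Hence
$$1+\|z_\perp\|^2\le\frac{|\xi_1|^2+|\xi_2|^2}{|\xi_1|^2}\big(1+\|w_1\|^2+\|w_2\|^2\big).$$

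Every coefficient of a polynomial of degree $D$ is at most $2^D$ times its Mahler measure. Thus $\mathbb E\log|\xi_1|$ is bounded below uniformly in the unit vector $\mathbf u$, and $\mathbb E\log(1+\|z_\perp\|^2)\le\mathbb E\ell_2+O(1)$. Express $z_2$ in a unitary basis that depends only on $z_1$ and whose first vector is parallel to $z_1$. Applying (10) to the first coordinate and to the other $T-1$ gives
$$h(z_2\mid z_1)\le\mathbb E\ell_1+(T-1)\mathbb E\ell_2+o(\log\rho). \tag{12}$$

By (9), (11), and (12), up to $o(\log\rho)$,
$$I(\mathbf X;z_1)\le(T-1)\mathbb E\ell_1-\tfrac12\mathbb E\ell_2,\qquad I(\mathbf X;z_2\mid z_1)\le\big(T-\tfrac32\big)\mathbb E\ell_2.$$
Add $2T-3$ times the first inequality to the second. The terms in $\ell_2$ cancel, and the lemma follows. ∎

## Appendix D: The Remez-Type Inequality

### A. Proof of Lemma 7

Write $N=qL+\nu$ with $0\le\nu<L$. Then $m_j=q$ for $j\le\nu$ and $m_j=q-1$ otherwise. By coprimality, the sum $Q_0\mathcal P_\nu+Q_1\mathcal P_\nu$ is direct, so it has codimension $L-\nu$ in $\mathcal P_{L+\nu}$. Let $g_1,\dots,g_\nu$ be a basis of $\mathcal P_\nu$, and let $g_{\nu+1},\dots,g_L$ span a complement of that sum.

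For $n\ge L$, we have $\mathcal P_{n+L}=Q_0\mathcal P_n+Q_1\mathcal P_n$. Indeed, given $f\in\mathcal P_{n+L}$, choose $g\in\mathcal P_L$ with $Q_1g\equiv f$ modulo $Q_0$. Then $(f-Q_1g)/Q_0\in\mathcal P_n$. Using this identity $q-1$ times shows that the stated family spans $\mathcal P_N$. It has $\nu(q+1)+(L-\nu)q=N$ members, so it is a basis. ∎

### B. Proof of Proposition 5

*Real coordinates.* After a common phase rotation, we may assume that no center equals $\pi$ modulo $2\pi$. Use $t=\tan(\theta/2)$ and
$$f(t)=\sqrt\rho\,(1-\mathrm jt)^{N-1}\,x\Big(\frac{1+\mathrm jt}{1-\mathrm jt}\Big).$$
The factor $|1-\mathrm jt|$ is bounded above and below near the centers. Replacing the values of $\sqrt\rho\,x$ by those of $f$ therefore changes both entropies by $O(1)$. The polynomial $f$ has degree less than $N$ and coefficients in $\mathbb R^{2T}$ with second moments $O(\rho\log\rho)$.

Put $r=\rho^{-\beta/2}$. The $L$ observation points have the form $\hat t_l+rs_l$, where the support and density of $s$ are bounded uniformly in $\rho$. Define $F(s)=(f(\hat t_l+rs_l))_{l\le L}$. It suffices to bound $H_{\rm q}(f(t'_1),\dots,f(t'_k))$ in terms of $H_{\rm q}(F(s)\mid s)$, uniformly over the realizations $t'_1,\dots,t'_k$ of the other points.

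*The pencil.* Set
$$Q_0=\prod_{l=1}^L(t-\hat t_l),\qquad Q_1=(t-t'_1)^{L-k}\prod_{l=1}^k(t-t'_l).$$
As $\rho\to\infty$, $Q_1$ tends to a fixed polynomial coprime to $Q_0$, uniformly over the realizations. Choose the $g_j$ of Lemma 7 for the limiting pair. For large $\rho$, they still give a basis, with uniformly bounded coordinate maps. Write
$$f=\sum_{j=1}^Lg_j\sum_{l=0}^{m_j}c_{j,l}\,Q_0^{\,l}Q_1^{\,m_j-l},\qquad f_j(v)=\sum_{l=0}^{m_j}c_{j,l}v^l,\qquad c_j=c_{j,m_j}.$$

For small real $v$, the polynomial $Q_0-vQ_1$ has $L$ simple real roots $\tau_l(v)=\hat t_l+O(v)$. At these roots,
$$f(\tau_l)=\sum_{j=1}^Lg_j(\tau_l)Q_1(\tau_l)^{m_j}f_j(v).$$
The $L\times L$ matrix in this relation is invertible at $v=0$ for the limiting $Q_1$, because elements of $\mathcal P_N$ take arbitrary values at $L\le N$ distinct points. By continuity, the matrix and its inverse remain bounded for small $v$ and large $\rho$. Thus, for $w\in[1,2]$,
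$$H_{\rm q}\big((f_j(rw))_j\big)=H_{\rm q}(F(s_0))+O(1),\qquad s_0=\Big(\frac{\tau_l(rw)-\hat t_l}{r}\Big)_l=O(1). \tag{13}$$

*Leading coefficients.* Let $q=\lfloor N/L\rfloor$. The tempered polynomial $P(w)=(w^{q-m_j}f_j(rw))_j$ has degree at most $q$, and its coefficient of $w^q$ is $(r^{m_j}c_j)_j$. By Lemma 4, for some $w\in[1,2]$ this coefficient has quantized entropy at most $H_{\rm q}(P(w))+o(\log\rho)$. Lemma 2(b), (13), and (7) now give
$$H_{\rm q}\big((r^{m_j}c_j)_j\big)\le H_{\rm q}(F(s)\mid s)+o(\log\rho). \tag{14}$$

*Restoring the resolution.* Since $Q_1(t'_l)=0$, we have $f(t'_l)=\sum_jg_j(t'_l)Q_0(t'_l)^{m_j}c_j$. Hence $(f(t'_l))_{l\le k}=Gc$ for a bounded real $k\times L$ matrix $G$.

Put $D_j=\min\{r^{-m_j},\sqrt{\rho\log\rho}\}$, which is nonincreasing in $j$, and $D=\operatorname{diag}(D_j)$. Let $\hat c_j=r^{-m_j}\lfloor r^{m_j}c_j\rfloor$ if $D_j=r^{-m_j}$, and let $\hat c_j=0$ otherwise. Then $c=\hat c+D\xi$ with $\mathbb E\|\xi\|=O(1)$, and $H_{\rm q}(G\hat c)$ is at most the left side of (14).

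The matrix $GD$ has $k$ singular values, the $j$th of which is at most $\|G\|D_j$. Its singular value decomposition and Lemma 2(a),(b) give
$$H_{\rm q}(GD\xi)\le2T\sum_{j=1}^k\log D_j+O(1)=T\gamma(k,L)\log\rho+o(\log\rho).$$
Combining this with (14) through Lemma 2(b) completes the proof. ∎

## Appendix E: Final Assembly

In each proof, $B\to\infty$ before $\rho\to\infty$, and the vanishing Fano terms are omitted.

### A. Proof of Theorem 1

Take a reliable code for the first network, and suppose that receiver $i$ demands message $W_j$. Apply Proposition 4 and Lemma 5 in both directions, with $V$ empty and with $V=W_j$. The same encoders, used in the second network, satisfy
$$I(W_j;\mathbf Y_i'^B)\ge I(W_j;\mathbf Y_i^B)-B\,o(\log\rho)\ge BTR_j-B\,o(\log\rho).$$
For a coherent receiver, these quantities are conditioned on its states.

Now treat $B$ blocks as one use of a memoryless network, with the message sets as input alphabets. For each message, draw an independent outer codebook with i.i.d. uniform symbols. Each receiver decodes each demanded message separately, treating the other symbols as channel noise. The usual random-coding argument achieves, simultaneously for all $j$, every rate below $\min_iI(W_j;\mathbf Y_i'^B)/(BT)$, where $i$ ranges over the receivers that demand $W_j$. Every inner codeword meets the energy constraint, so the concatenated code does too. ∎

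### B. Proof of Theorem 2

Only the converse remains. We use the pathwise genie of [1, Proposition 4]. The receive steering matrix of user $i$ has norm at most $\sqrt{K_i}$. Its output can therefore be simulated from the $K_i$ rows $\sqrt{K_i\rho}\,\alpha_{i,k}\mathbf a_t(u_{t,i,k})^H\mathbf X+n_{i,k}$, by applying a contraction and adding noise.

By (U1) and Lemma 1, this enhanced downlink satisfies Assumption 1. Theorem 1 lets us give all its gains unit variance and make all spatial frequencies uniform on the circle. Each row then follows the model of Lemma 6. Only the marginal channels matter, so we may let user $i$ observe the first $K_i$ members of one sequence $z_1,z_2,\dots$ of rows that are i.i.d. given the input.

For a collection $V$ of messages, put $\psi_k(V)=I(\mathbf X^B;z_1^B,\dots,z_k^B\mid V)$, and write $\psi_k$ when $V$ is empty. The increments
$$\psi_k(V)-\psi_{k-1}(V)=h(z_k^B\mid z_1^B,\dots,z_{k-1}^B,V)-h(z_1^B\mid\mathbf X^B)$$
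are nonincreasing in $k$ by exchangeability. Hence $\psi_k(V)/k$ is nonincreasing.

Order the users so that $K_1\le\dots\le K_M$, and put $V_i=(W_1,\dots,W_i)$. Fano's inequality gives $BTR_i\le\psi_{K_i}(V_{i-1})-\psi_{K_i}(V_i)$. Let $V$ consist of the messages of the single-path users, and put $a=\psi_1-\psi_1(V)$ and $b=\psi_2(V)$. Telescoping yields
$$BT\sum_{i:K_i=1}R_i\le a,\qquad BT\sum_{i:K_i\ge2}\frac{R_i}{K_i}\le\frac b2. \tag{15}$$

Since $\psi_2(V)\le2\psi_1(V)$, we have $a+b/2\le\psi_1$. Since $a=I(V;z_1^B)\le I(V;z_1^B,z_2^B)$, we also have $a+b\le\psi_2$. Therefore
$$(2T-3)a+(T-1)b=(2T-4)\Big(a+\frac b2\Big)+(a+b)\le(2T-4)\psi_1+\psi_2.$$
By memorylessness and concavity, $\psi_k\le B\,I(\mathbf X;z_1,\dots,z_k)$ for the block-averaged input law. Lemma 6 gives
$$\frac a{T-1}+\frac b{2T-3}\le B\big(\log\rho+o(\log\rho)\big).$$
Together with (15), this is $\sum_iR_i/d^\star(K_i)\le\log\rho+o(\log\rho)$. ∎

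### C. Proof of Theorems 3 and 4

Proposition 1 gives achievability. The bounds $d_i\le K$ and $d_\Sigma\le N$ follow from the ranks of the channel matrices.

Put $\lambda=1+\max_i\|\mathbf G_i\|$, and reveal all states $S$ to all receivers. Partition the users into groups with $L_1\ge\dots\ge L_J$ paths, where $L_1\le N$. Give group $g$ the observation
$$\mathbf Z_g=\lambda\sqrt\rho\,x(\theta^{(g)})+\mathbf N_g,$$
where $\theta^{(g)}$ lists its spatial frequencies. The outputs of its users can be simulated from $\mathbf Z_g$. Since $\lambda\ge1$ and $\mathbb E\log\lambda<\infty$, Lemma 2(b),(c) gives, for every input law,
$$h(\mathbf Z_g\mid S)=H_{\rm q}\big(\sqrt\rho\,x(\theta^{(g)})\mid\theta^{(g)}\big)+O(1).$$

Let $V_g$ collect the messages of the first $g$ groups. By Fano's inequality,
$$\begin{aligned}
BT\sum_iR_i&\le\sum_{g=1}^J\big[h(\mathbf Z_g^B\mid V_{g-1},S^B)-h(\mathbf Z_g^B\mid V_g,S^B)\big]\\
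&\le BTL_1\log\rho+\sum_{g=1}^{J-1}\big[h(\mathbf Z_{g+1}^B\mid V_g,S^B)-h(\mathbf Z_g^B\mid V_g,S^B)\big]+O(B).
\end{aligned}$$
Proposition 5 and Lemma 5 bound each bracket in the last line. Hence
$$d_\Sigma\le L_1+\sum_{g=1}^{J-1}\gamma(L_{g+1},L_g). \tag{16}$$
Two groups of one user each give Theorem 3.

If $d_\Sigma=MK$, then $N\ge MK$. Applying (16) to groups of $M-1$ users and one user gives $\gamma(K,(M-1)K)=K$. The last term of (2) must then equal one, so $\lfloor(N-K)/((M-1)K)\rfloor\ge\lceil1/\beta\rceil$. This is (4).

Finally, put $a=\lceil\sqrt{\beta MN/K}\rceil$, so that $aK\le K+\sqrt{\beta MKN}$. If $a\ge M$ or $aK>N$, then $d_\Sigma\le aK$. Otherwise, use groups of $a$ users, with a possibly smaller last group. Since $\sum_{j\le L}\lfloor(N-j)/L\rfloor=N-L$, every term $\gamma$ in (16) is at most $\beta N$. Therefore
$$d_\Sigma\le aK+\frac Ma\,\beta N\le K+2\sqrt{\beta MKN}.\qquad∎$$

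### D. Proof of Proposition 6

Put $m=N_1+N_2-2$. The precoder $(z_1-\hat z_1)^{N_1-1}(z_2-\hat z_2)^{N_2-1}$ vanishes to order $m$ at the center $(\hat z_1,\hat z_2)$ of the unintended user and is nonzero at the other center. Appendix A then gives achievability.

For the converse, the Cayley transform in both variables gives a polynomial $f$ on $\mathbb R^2$ of total degree at most $m$. Let $\hat t$ be the center of one user and $t'$ the point observed by the other. Put
$$\tau(v)=\hat t+\frac v{1+v}(t'-\hat t),\qquad f_1(v)=(1+v)^mf(\tau(v)).$$
Then $\tau(v)=\hat t+O(v)$, and $f_1$ is a polynomial of degree at most $m$ whose coefficient of $v^m$ is $f(t')$. The proof of Proposition 5 applies from (13) onward with $k=L=1$ and $q=m_1=m$. Appendix E-C then gives $d_1+d_2\le1+\min\{1,\beta m\}$. ∎
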